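\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\gb}{\mathrel{\dot\sim}}
\newcommand{\wb}{\mathrel{\dot\approx}}
\newcommand{\any}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{#1^{\bullet}}
\newcommand{\susp}[2]{#1\{\!\{#2\}\!\}}
\newcommand{\AL}{\mathcal{L}}
\newcommand{\AEa}{\mathcal{E}}
\newcommand{\blockqed}{\hfill$\blacksquare$}

\title{Axiomatising the $\pi$-Calculus without Mismatch}
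\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The equational axiomatisations of late and early congruence given by Parrow and Sangiorgi
extend the finite $\pi$-calculus with a mismatch operator. We show that equational
reasoning cannot do without such an extension. In the original calculus, no congruence
between strong late congruence and weak early bisimilarity has a finite equational
axiomatisation, even if the expansion law and all other laws of open bisimilarity are
granted. For the strong congruences, infinite sets of equations of bounded prefix depth do
not suffice either. We also show that conditional rules remove the obstacle: finitely many
equations and rules that never mention mismatch are complete for late and for early
congruence, with the expansion law as the only infinite family. Our equations use the
delayed renamings found in the nominal rule formats of Aceto et al.
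\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines whether the equational theory of the $\pi$-calculus can be
axiomatised in the language of the calculus itself. We consider the finite processes of
Milner, Parrow and Walker~\cite{MPW92}. These can test two names for equality, by a match
$[x=y]P$, but have no test for inequality.

Bisimilarity is not preserved by input prefix, and the congruence it induces is obtained by
asking for bisimilarity under all identifications of names. Reasoning about this congruence
thus involves case analysis on names. In~\cite{MPW92} the cases are recorded outside the
processes, by indexing equations with sets of inequalities called distinctions. Parrow and
Sangiorgi~\cite{PS95} obtained ordinary equational axiomatisations of late and early
congruence by adding the \emph{mismatch} $[x\neq y]P$ to the syntax, so that case analysis
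becomes the law $P=[x=y]P+[x\neq y]P$. Mismatch has a price, because identifying two names
may now disable a transition. Sangiorgi~\cite{San96} axiomatised open bisimilarity without
it, but that equivalence is strictly finer. This leaves the question whether mismatch is
needed to axiomatise the original congruences. We know of no earlier answer.

A negative answer requires a precise notion of axiom, since the laws of the $\pi$-calculus
bind names, substitute names and carry freshness conditions. We use nominal
equations~\cite{CP07,GM09}, with the delayed renamings that Aceto, F\'abregas,
Garc\'ia-P\'erez, Ing\'olfsd\'ottir and Ortega-Mall\'en use in their rule
formats~\cite{AFGIO19}. Parallel composition is a known and unrelated obstacle to finite
axiomatisability~\cite{Mol90}. To set it aside, we allow derivations to use every pair of
open bisimilar processes for free. This includes all instances of the expansion law.

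One step of our method resembles an argument in~\cite{AFGIO19}. To prove that a specification enjoys
alpha-conversion of residuals, those authors keep a rule fixed, change what some of its
variables stand for so that two chosen names are fresh in the source, and then move these
names by equivariance. We treat an axiom in a similar way. We keep it fixed, insert tests on
fresh names into the processes that its variables stand for, and then rename the fresh
names to two names $x$ and $y$ of interest. The inserted code, which we call a
\emph{probe}, lets an observer identify $x$ and $y$ in the middle of a run. Late and early
congruence only allow this at the start. A sound axiom must therefore respect the stronger
observation, unless the tests written in the axiom itself interfere. A small or shallow
axiom has too few tests to interfere everywhere.

The results are as follows.
\begin{itemize}
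\item No congruence between strong late congruence and weak early bisimilarity has a finite
  equational axiomatisation, even modulo open bisimilarity (Thm.~\ref{thm:size}). This
  covers the late and early congruences, both strong and weak.
\item Strong late and early congruence have no equational axiomatisation of bounded prefix
  depth, again modulo open bisimilarity (Thm.~\ref{thm:depth}). This excludes schemas with
  arbitrarily long sums or sequences of matches, such as those in~\cite{PS95}.
\item Finitely many equations and one conditional rule axiomatise strong late congruence on
  processes without parallel composition. Two further rules give strong early congruence,
  and the expansion law extends both results to all finite processes
  (Thm.~\ref{thm:complete}). Premisses and conclusions are plain equations between
  mismatch-free processes.
\end{itemize}

Section~\ref{sec:prelim} recalls the calculus and Section~\ref{sec:equations} defines
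equations and derivations. Section~\ref{sec:probes} introduces probes, which
Section~\ref{sec:negative} applies to prove the two negative results.
Section~\ref{sec:positive} gives the finite axiomatisations, and Section~\ref{sec:related}
compares our results with earlier ones. Some routine inductions are deferred to the
appendices.

\section{Preliminaries}\label{sec:prelim}

We fix notation and state the standard facts that we use. Details can be found
in~\cite{MPW92,San96,SW01}, and in~\cite{Pit13} for nominal techniques.

\subsection*{Names and Renamings}
There are countably infinitely many \emph{names}. A \emph{renaming} $\sigma,\theta,\rho$ is
a function on names that moves finitely many of them, and $\{x/y\}$ is the renaming that
replaces $y$ with $x$. A name is \emph{fresh} for a renaming if it is neither moved nor the
image of a moved name. Renamings are written in postfix form and avoid capture.

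\subsection*{The $\pi$-Calculus}
\emph{Prefixes} and \emph{processes} are given by
\[
\alpha ::= \tau \mid \out{u}v \mid u(z),\qquad
P ::= \nil \mid \alpha.P \mid [u=v]P \mid P+P \mid (\nu z)P \mid P\,|\,P .
\]
Input and restriction bind $z$. Processes are taken up to alpha-conversion, and bound names
are always chosen fresh for the other objects under discussion. We write $\fn(P)$ for the
set of free names and $x\#P$ for $x\notin\fn(P)$. We abbreviate $\out{a}a$ to $\out{a}$,
omit a trailing $\nil$, and write $\out{u}(z).P$ for $(\nu z)\out{u}z.P$ when $u\neq z$.
The \emph{depth} of a process is its maximal number of nested prefixes.

A \emph{guard} $g$ is a prefix or a match, and $gP$ is the process $P$ guarded by $g$. The
\emph{arguments} of $\out{u}v$ and of $[u=v]$ are $u$ and $v$, the only argument of $u(z)$
is $u$, and $\tau$ has none.

An \emph{action} $\mu$ is a prefix or a bound output $\out{u}(z)$. The late transition
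relation is defined by the rules below and the symmetric versions of those for $+$ and $|$.
The bound name of a residual $(\mu,P')$ is subject to alpha-conversion.
\begin{mathpar}
\inferrule{ }{\alpha.P\tr{\alpha}P}\and
\inferrule{P\tr{\mu}P'}{[u=u]P\tr{\mu}P'}\and
\inferrule{P\tr{\mu}P'}{P+Q\tr{\mu}P'}\and
\inferrule{P\tr{\mu}P'\\ \mathrm{bn}(\mu)\#Q}{P|Q\tr{\mu}P'|Q}\and
\inferrule{P\tr{\out{u}v}P'\\ Q\tr{u(z)}Q'}{P|Q\tr{\tau}P'|Q'\{v/z\}}\and
\inferrule{P\tr{\out{u}(z)}P'\\ Q\tr{u(z)}Q'}{P|Q\tr{\tau}(\nu z)(P'|Q')}\and
\inferrule{P\tr{\mu}P'\\ z\text{ not in }\mu}{(\nu z)P\tr{\mu}(\nu z)P'}\and
\inferrule{P\tr{\out{u}z}P'\\ u\neq z}{(\nu z)P\tr{\out{u}(z)}P'}
\end{mathpar}
We write $\To$ for the reflexive and transitive closure of $\tr{\tau}$. A sequence
$\mu_1\cdots\mu_r$ of free outputs is a \emph{weak trace} of $P$ if
$P\To\tr{\mu_1}\cdots\To\tr{\mu_r}P'$ for some $P'$. We write $P\Downarrow b$ if $\out{b}$
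is a weak trace of $P$.

\subsection*{Behavioural Equivalences}
A \emph{late bisimulation} is a symmetric relation $\mathcal{R}$ such that, if
$P\mathrel{\mathcal{R}}Q$ and $P\tr{\mu}P'$, then $Q\tr{\mu}Q'$ for some $Q'$ with
$P'\mathrel{\mathcal{R}}Q'$ when $\mu$ is not an input, and with
$P'\{w/z\}\mathrel{\mathcal{R}}Q'\{w/z\}$ for all $w$ when $\mu=u(z)$. In an \emph{early
bisimulation}, $Q'$ may depend on $w$. The largest such relations are $\gb_l$ and $\gb_e$.
\emph{Late congruence} $P\sim_l Q$ holds if $P\theta\gb_l Q\theta$ for all renamings
$\theta$, and \emph{early congruence} $\sim_e$ is defined likewise.

A \emph{weak simulation} is defined as an early bisimulation, except that it need not be
symmetric, an answer may be preceded and followed by $\tau$-steps, and a $\tau$-step may be
answered by no step. \emph{Weak early bisimilarity} $\wb$ is the largest symmetric weak
simulation. We write $P\lesssim Q$ if, for every $\theta$, some weak simulation relates
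$P\theta$ to $Q\theta$. \emph{Open bisimilarity}~\cite{San96} is written $\sim_o$; we only
need the properties in item (iii) below.

Throughout, a \emph{congruence} is an equivalence on processes that is preserved by all
operators and by all renamings.

\begin{prop}[Standard facts]\label{prop:facts}\leavevmode
\begin{enumerate}
\item[(i)] If $P\tr{\mu}P'$ then $P\theta\tr{\mu\theta}P'\theta$.
\item[(ii)] The relations $\gb_l\subseteq\gb_e\subseteq\wb$ are preserved by permutations
  of names, and $\sim_l$ and $\sim_e$ are congruences.
\item[(iii)] The relation $\sim_o$ is a congruence included in $\sim_l$. If $P\sim_o Q$ and
  $P\tr{\mu}P'$, where $\mu$ is $\tau$ or a free output, then $Q\tr{\mu}Q'$ for some $Q'$
  with $P'\sim_o Q'$.
\item[(iv)] The preorder $\lesssim$ is preserved by all operators.
\end{enumerate}
\end{prop}

We call item (i) \emph{monotonicity}. It is the property that mismatch destroys. Item (iv)
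has the same proof as its counterpart for weak bisimilarity, and choice needs no root
condition because $Q+R$ simulates $Q$.

A \emph{distinction} $D$ is a finite set of unordered pairs of distinct names. We write
\[
\any{D}P=\sum_{\{x,y\}\in D}[x=y]P ,
\]
where an empty sum is $\nil$. This process behaves as $P$ under a renaming that identifies
some pair in $D$, and as $\nil$ under any other renaming.

\section{Nominal Equations}\label{sec:equations}

This section says what counts as an equational axiomatisation.

\begin{defi}[Terms and equations]
\emph{Terms} are built with the operators of the calculus from \emph{moderated variables}
$\susp{X}{\rho}$, where $X$ is a process variable and $\rho$ is a renaming. We write $X$
when $\rho$ is the identity. Terms are not taken up to alpha-conversion. An
\emph{equation} consists of two terms $t$ and $t'$ and a finite set $\nabla$ of freshness
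assertions $z\#X$. Its \emph{size} is the larger of the numbers of guard occurrences in $t$
and in $t'$. Its \emph{depth} is the larger of the depths of $t$ and $t'$, where variables
have depth zero.
\end{defi}

\begin{defi}[Instances and soundness]
A \emph{valuation} $\varphi$ maps variables to processes. It \emph{satisfies} $\nabla$ if
$z\#\varphi(X)$ for each assertion $z\#X$ in $\nabla$. The process $t\varphi$ is obtained
by putting $\varphi(X)\rho$ in place of each $\susp{X}{\rho}$, and the binders of $t$ may
capture names in doing so. The \emph{instances} of the equation are the pairs
$(t\varphi\theta,t'\varphi\theta)$, where $\varphi$ satisfies $\nabla$ and $\theta$ is a
renaming. The equation is \emph{sound} for a congruence $\simeq$ if all its instances
belong to $\simeq$.
\end{defi}

\begin{exa}
The law $[x=y]P=[x=y](P\{x/y\})$ is the equation $[x=y]X=[x=y](\susp{X}{x/y})$. Scope
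extrusion is the equation $(\nu z)(X|Y)=X|(\nu z)Y$ with the assertion $z\#X$. A law with
finitely many name parameters, subject to equalities and inequalities, amounts to finitely
many equations. The expansion law (Section~\ref{sec:positive}) amounts to infinitely many
equations of depth at most one.\blockqed
\end{exa}

\begin{defi}[Derivability]
Let $\Sigma$ be a set of equations. We write $\Sigma\vdash_o P=Q$ if $(P,Q)$ belongs to the
least congruence that contains $\sim_o$ and all instances of equations in $\Sigma$.
\end{defi}

Ordinary equational derivability is included in $\vdash_o$, so negative results for
$\vdash_o$ apply to it. A \emph{step} by an equation is a pair $(C[L],C[R])$, where $C$ is a
process context with one hole and $(L,R)$ or $(R,L)$ is an instance of the equation.

\begin{lem}\label{lem:chain}
If $\Sigma\vdash_o P=Q$, then there is a sequence $P=P_0,\dots,P_r=Q$ in which each pair
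$(P_j,P_{j+1})$ is open bisimilar or is a step by an equation in $\Sigma$.
\end{lem}
\begin{proof}
The existence of such a sequence is an equivalence that contains $\sim_o$ and all
instances, and it is preserved by the operators. It is also preserved by renamings. Indeed,
instances are closed under renamings, so we can alpha-convert the binders of $C$ away from
a given renaming and then push that renaming into the hole.
\end{proof}

\section{Probes}\label{sec:probes}

A step changes a process at a place described by an equation. We keep track of the guards
that the equation itself contributes, and modify all the others.

\begin{defi}[Coloured processes]
A \emph{coloured process} is a process in which each guard occurrence is marked
\emph{rigid} or \emph{flexible}. In a step
$(C[t\varphi\theta],C[t'\varphi\theta])$, the guards that come from $t$ and $t'$ are rigid,
and those that come from $C$ and $\varphi$ are flexible.
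\end{defi}

Renamings and transitions act on coloured processes in the evident way. No transition rule
duplicates a subprocess, so transitions do not increase the number of rigid guards.

\begin{defi}[Probe]\label{def:probe}
Let $x$, $y$ and $m$ be names. Let $g$ be a guard with arguments $u_1,\dots,u_r$, and let
$J$ be a non-empty subset of $\{1,\dots,r\}$. We write $g^J$ for $g$ with the arguments in
the positions $J$ replaced by $x$, and $M_J$ for the sequence of matches $[u_j=y]$ with
$j\in J$. The \emph{probe} $P^{x,y,m}$ of a coloured process $P$, written $\pr{P}$ when the
three names are understood, is defined by
\[
\pr{(gP)} = g\pr{P}+\sum_{\emptyset\neq J\subseteq\{1,\dots,r\}} M_J\,\out{m}.\,g^J\pr{P}
\qquad\text{if $g$ is flexible,}
\]
and homomorphically on rigid guards and on all other operators.
\end{defi}

Thus a flexible guard may use $x$ in place of $y$, provided that it first announces this by
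the \emph{marker} $\out{m}$. The test for $y$ happens at run time, so it also applies to
names that were received in a communication. Structural induction gives, for every renaming
$\theta$,
\begin{equation}\label{eq:commute}
(P^{x,y,m})\theta=(P\theta)^{x\theta,\,y\theta,\,m\theta}.
\end{equation}

\begin{exa}\label{ex:small}
Let $S=\out{c}.[x=y]\out{a}+[x=y]\out{c}.[x=y]\out{b}$ and $T=S+\out{c}.[x=y]\out{b}$, with
all guards flexible. Then $S\sim_l T$. However, $\pr{T}$ has the trace
$\out{c}\,\out{m}\,\out{b}$, whereas $\pr{S}$ can only reach $\out{b}$ by performing a
marker before $\out{c}$. So probes do not preserve late congruence.\blockqed
\end{exa}

Probes do preserve each single step by a sound equation.

\begin{lem}[Transfer]\label{lem:transfer}
Let $(P,Q)$ be a step by an equation that is sound for a congruence $\simeq$. Then
$P^{x,y,m}\simeq Q^{x,y,m}$ for all names $x$, $y$ and $m$.
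\end{lem}
\begin{proof}
Let $P=C[t\varphi\theta]$ and $Q=C[t'\varphi\theta]$. Choose distinct names $x',y',m'$ that
do not occur in $C$ or in the equation, and that are fresh for $\theta$, for the renamings
in the equation, and for the values of $\varphi$ on its variables. In this proof $\pr{R}$
means $R^{x',y',m'}$.

Let $\psi(X)=\pr{\varphi(X)}$, with all guards of $\varphi(X)$ flexible. The free names of
$\psi(X)$ are among those of $\varphi(X)$ and $x',y',m'$, so $\psi$ satisfies the freshness
assertions of the equation. Soundness gives $t\psi\theta\simeq t'\psi\theta$. The guards of
$t$ are rigid, its binders do not capture $x',y',m'$, and its renamings and $\theta$ fix
these names. Hence $t\psi\theta=\pr{(t\varphi\theta)}$ by~\eqref{eq:commute}, and similarly
for $t'$.

The probe of $C[R]$ is built from copies of $\pr{R}$ by operators that depend only on $C$.
Therefore $\pr{P}\simeq\pr{Q}$. Finally we rename $x',y',m'$ to $x,y,m$, which gives the
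claim by~\eqref{eq:commute}.
\end{proof}

The next three lemmas describe the behaviour of a probe. In all of them $x,y,m,b$ are
distinct, $m\#P$, and $\sigma=\{x/y\}$. Until a marker is performed, the probe behaves as
the process.

\begin{lem}[Before the first marker]\label{lem:before}\leavevmode
\begin{enumerate}
\item[(i)] If $P\tr{\mu}P'$ then $\pr{P}\tr{\mu}\pr{P'}$.
\item[(ii)] If $\pr{P}\tr{\mu}R$ and $\mu\neq\out{m}$, then $R=\pr{P'}$ for some $P'$ with
  $P\tr{\mu}P'$.
\end{enumerate}
\end{lem}

With markers, the probe reaches only what is reachable after identifying $x$ and $y$. It
reaches all of that if no rigid guard holds $y$.

\begin{lem}[Soundness of markers]\label{lem:sound}
If $\pr{P}$ has a weak trace $\out{m}^{\,j}\,\out{b}$ for some $j\geq0$, then
$P\sigma\Downarrow b$.
\end{lem}

\begin{lem}[Completeness of markers]\label{lem:reach}
Suppose that $y$ is not an argument of any rigid guard of $P$. If $P\sigma\Downarrow b$,
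then $\pr{P}$ has a weak trace $\out{m}^{\,j}\,\out{b}$ for some $j\geq0$.
\end{lem}

These three lemmas are proved in Appendix~\ref{ap:probes}.

\section{Application of Probes to the $\pi$-Calculus}\label{sec:negative}

We generalise Example~\ref{ex:small} in two directions. In each case we find a property
that holds on one side of a valid equation, fails on the other, and is preserved along
derivations.

\subsection{Equations of Bounded Size}
Let $a,b,c,x_1,y_1,\dots,x_n,y_n$ be distinct names and let
$D=\{\{x_i,y_i\}\mid 1\leq i\leq n\}$. Define
\[
A=\any{D}\out{a},\qquad B=\any{D}\out{b},\qquad
S_n=\out{c}.A+\any{D}\out{c}.B,\qquad T_n=S_n+\out{c}.B .
\]
Then $S_n\sim_l T_n$. If a renaming identifies a pair in $D$, the last summand of $T_n$
repeats a summand of $S_n$. Otherwise it leaves both $A$ and $B$ without transitions.

Let $\sigma_i=\{x_i/y_i\}$. The next lemma says that a derivative cannot choose between $a$
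and $b$ differently for different pairs.

\begin{lem}\label{lem:uniform}
Suppose that $P\theta\wb T_n\theta$ for all $\theta$, and that $P\To\tr{\out{c}}P'$. If
$P'\sigma_i\Downarrow b$ for some $i$, then $P'\sigma_i\Downarrow b$ for all $i$.
\end{lem}
\begin{proof}
Let $\sigma_*$ replace every $y_i$ with $x_i$, and let $\theta$ be $\sigma_*$ or one of the
$\sigma_i$. By monotonicity $P\theta\To\tr{\out{c}}P'\theta$, so $P'\theta\wb\out{a}$ or
$P'\theta\wb\out{b}$. Since $P'\sigma_i\sigma_*=P'\sigma_*$ for every $i$, monotonicity
also shows that $P'\sigma_i\Downarrow a$ implies $P'\sigma_*\Downarrow a$, and likewise for
$b$. Now the hypothesis gives $P'\sigma_*\wb\out{b}$. Hence $P'\sigma_i\Downarrow a$ holds
for no $i$, and $P'\sigma_i\wb\out{b}$ for all $i$.
\end{proof}

\begin{thm}[No finite axiomatisation]\label{thm:size}
Let $\simeq$ be a congruence with ${\sim_l}\subseteq{\simeq}\subseteq{\wb}$. Let $\Sigma$
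be a set of equations of size at most $k$ that are sound for $\simeq$. If $n>2k$, then
$\Sigma\nvdash_o T_n=S_n$. In particular, no finite set of sound equations is complete for
$\simeq$, even modulo open bisimilarity.
\end{thm}
\begin{proof}
Say that $P$ is \emph{good} if $P\To\tr{\out{c}}P'$ for some $P'$ such that
$P'\sigma_i\Downarrow b$ for some $i$. The process $T_n$ is good. The process $S_n$ is not,
since its only transition leads to $A$. Every process in a sequence that starts from $T_n$
as in Lemma~\ref{lem:chain} is related to $T_n$ by $\simeq$. So it suffices to show that
$Q$ is good whenever $P\simeq T_n$ is good and $(P,Q)$ is open bisimilar or a step. In the
first case this follows from Proposition~\ref{prop:facts}(iii).

Let $(P,Q)$ be a step, with its colouring, and let $P'$ witness that $P$ is good. There are
at most $k$ rigid guards in $P$, and hence in $P'$. They have at most $2k$ arguments, so
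for some $i$ the name $y_i$ is not an argument of any rigid guard of $P'$. By
Lemma~\ref{lem:uniform}, $P'\sigma_i\Downarrow b$ holds for this $i$.

Take probes with respect to $x_i$, $y_i$ and a fresh name $m$. By
Lemmas~\ref{lem:before}(i) and~\ref{lem:reach}, $\pr{P}$ has a weak trace
$\out{c}\,\out{m}^{\,j}\,\out{b}$. By Lemma~\ref{lem:transfer} we have $\pr{P}\wb\pr{Q}$,
so $\pr{Q}$ has this weak trace too. By Lemma~\ref{lem:before}(ii), there is a $Q'$ with
$Q\To\tr{\out{c}}Q'$ such that $\pr{Q'}$ has the weak trace $\out{m}^{\,j}\,\out{b}$.
Lemma~\ref{lem:sound} yields $Q'\sigma_i\Downarrow b$, so $Q$ is good.
\end{proof}

\subsection{Equations of Bounded Depth}
The equations $S_n=T_n$ have depth two, so Theorem~\ref{thm:size} leaves room for an
axiomatisation by shallow schemas with arbitrarily many summands. We now exclude this for
the strong congruences. Let $a,b,x,y,c_1,\dots,c_n$ be distinct names, and define
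\begin{align*}
A_n&=\out{c_2}.\cdots.\out{c_n}.[x=y]\out{a}, & S'_n&=\out{c_1}.A_n+[x=y]\out{c_1}.B_n,\\
B_n&=\out{c_2}.\cdots.\out{c_n}.[x=y]\out{b}, & T'_n&=S'_n+\out{c_1}.B_n .
\end{align*}
Then $S'_n\sim_l T'_n$, because $A_n\theta\gb_l B_n\theta$ whenever $x\theta\neq y\theta$.

We need a description of free outputs in terms of syntax trees. An occurrence of an output
prefix is \emph{active} if no prefix lies above it and every match above it has two equal
arguments. By the transition rules, the free outputs of a process are exactly the firings
of its active output occurrences whose arguments are free. Firing an occurrence $o$ deletes
$o$, the matches above $o$, and the sums above $o$ together with their other summands. It
changes nothing else. Consequently:
\begin{quote}
$(*)$ an occurrence that is active after $o$ has fired, and that did not lie below $o$, was
already active before.
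\end{quote}

\begin{thm}[No axiomatisation of bounded depth]\label{thm:depth}
Let $\simeq$ be a congruence with ${\sim_l}\subseteq{\simeq}\subseteq{\gb_e}$. Let $\Sigma$
be any set of equations of depth at most $k$ that are sound for $\simeq$. If $n>k$, then
$\Sigma\nvdash_o T'_n=S'_n$.
\end{thm}
\begin{proof}
Let $\sigma=\{x/y\}$. Say now that $P$ is \emph{good} if $P\tr{\out{c_1}}P_1$ for some
$P_1$ with $P_1\sigma\gb_e B_n\sigma$. Then $T'_n$ is good and $S'_n$ is not. As before,
let $P\simeq T'_n$ be good, with witness $P_1$, and let $(P,Q)$ be open bisimilar or a
step. We show that $Q$ is good. For open bisimilar processes this follows from
Proposition~\ref{prop:facts}(iii). For a step $(P,Q)=(C[L],C[R])$ there are two cases.

\emph{The hole of $C$ lies below a prefix.} The transition to $P_1$ then fires an
occurrence in $C$. Firing the same occurrence in $Q$ gives $Q\tr{\out{c_1}}Q_1$, where
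$P_1=C'[L]$ and $Q_1=C'[R]$ for a context $C'$ with at most one hole. So $P_1\simeq Q_1$,
and $Q$ is good.

\emph{The hole of $C$ lies below no prefix.} In this case every rigid guard of $P$ lies
below at most $k$ prefixes. Put $P_0=P$. Since $P\gb_e T'_n$, we can extend the given
transition to a path
\[
P_0\tr{\out{c_1}}P_1\tr{\out{c_2}}\cdots\tr{\out{c_n}}P_n .
\]
Let $o_j$ be the occurrence fired in its $j$th transition. By monotonicity, the same
occurrences fire in a path through the processes $P_j\sigma$. Since
$P\sigma\gb_e T'_n\sigma$, the only action of $P_{j-1}\sigma$ is $\out{c_j}$, for
$1\leq j\leq n$. Since $P_1\sigma\gb_e B_n\sigma$, the process $P_n\sigma$ can perform
$\out{b}$, say by firing $o_{n+1}$.

For $1\leq j\leq n$, the action of $o_{j+1}$ is not available in $P_{j-1}\sigma$. By $(*)$,
$o_{j+1}$ lies below $o_j$. Let $Z$ be the continuation of $o_n$. Every guard of $Z$ lies
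below at least $n>k$ prefixes of $P$, so $Z$ has no rigid guard. Moreover $Z\sigma$ can
perform $\out{b}$ by firing $o_{n+1}$, and $Z$ occurs in $P_n$ below restrictions and
parallel compositions only.

Take probes with respect to $x$, $y$ and a fresh $m$. By Lemma~\ref{lem:reach}, $\pr{Z}$
has a weak trace $\out{m}^{\,j}\,\out{b}$, and therefore so does $\pr{P_n}$. By
Lemma~\ref{lem:before}(i), $\pr{P}$ has the weak trace
$\out{c_1}\cdots\out{c_n}\,\out{m}^{\,j}\,\out{b}$. By Lemma~\ref{lem:transfer}, so does
$\pr{Q}$. We have $Q\gb_e T'_n$, so neither $Q$ nor its derivatives can perform $\tau$.
Lemmas~\ref{lem:before}(ii) and~\ref{lem:sound} thus give a path
\[
Q\tr{\out{c_1}}Q_1\tr{\out{c_2}}\cdots\tr{\out{c_n}}Q_n
\qquad\text{with}\qquad Q_n\sigma\Downarrow b .
\]
By monotonicity, $Q_1\sigma$ has the weak trace $\out{c_2}\cdots\out{c_n}\,\out{b}$, which
$A_n\sigma$ lacks. As $Q\sigma\gb_e T'_n\sigma$, the process $Q_1\sigma$ is early bisimilar
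to $A_n\sigma$ or to $B_n\sigma$. It must be the latter, so $Q$ is good.
\end{proof}

\begin{rem}\label{rem:fragments}
The counterexamples and the code added by probes use only $\nil$, output, choice and match.
Both theorems therefore hold, with the same proofs, for every fragment obtained by dropping
some of $\tau$, input, restriction and parallel composition. There it suffices that the
equations be sound on the fragment.\blockqed
\end{rem}

\section{Finite Axiomatisations with Conditional Rules}\label{sec:positive}

We now allow rules with equations as premisses. The system $\AL$ consists of the usual
rules of equational reasoning, the equations of Figure~\ref{fig:axioms} and the rule
\textsc{Case}. The system $\AEa$ also has the rules \textsc{ECase} and \textsc{EFresh}. We
state the laws with metavariables; each stands for finitely many nominal equations or
rules. The laws S, M and R are standard.

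\begin{figure}[ht]
\[
\begin{array}{llll}
\text{S1}& P+\nil=P & \text{R1}&(\nu z)\nil=\nil\\
\text{S2}& P+P=P & \text{R2}&(\nu z)(\nu w)P=(\nu w)(\nu z)P\\
\text{S3}& P+Q=Q+P & \text{R3}&(\nu z)(P+Q)=(\nu z)P+(\nu z)Q\\
\text{S4}& P+(Q+R)=(P+Q)+R & \text{R4}&(\nu z)\alpha.P=\alpha.(\nu z)P
   \quad(z\text{ not in }\alpha)\\
\text{M1}& [x=x]P=P & \text{R5}&(\nu z)\alpha.P=\nil
   \quad(\alpha\text{ is }\out{z}v\text{ or }z(w))\\
\text{M2}& [x=y]P=[y=x]P & \text{R6}&(\nu z)[x=y]P=[x=y](\nu z)P\quad(z\neq x,y)\\
\text{M3}& [x=y](P+Q)=[x=y]P+[x=y]Q & \text{R7}&(\nu z)[z=y]P=\nil\quad(z\neq y)\\
\text{M4}& P+[x=y]P=P &&\\
\text{M5}& [x=y]P=[x=y](P\{x/y\}) &&
\end{array}
\]
\[
\text{X}\quad \alpha.P+[x=y]\alpha.(P+[x=y]Z)=\alpha.(P+[x=y]Z)+[x=y]\alpha.P
\quad(\alpha\text{ binds neither }x\text{ nor }y)
\]
\begin{mathpar}
\inferrule*[left=Case]{[x=y]P=[x=y]Q\\ P+[x=y]Z=Q+[x=y]Z}{P=Q}\and
\inferrule*[left=ECase,right={$z\neq y$}]
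 {[z=y]P=[z=y]Q\\ P+[z=y]Z=R+[z=y]Z}
 {u(z).P+u(z).Q+u(z).R=u(z).Q+u(z).R}\and
\inferrule*[left=EFresh,right={$m\#P|Q,\ m\neq z$}]
 {P+u(z).(Z+\out{m})=Q+u(z).(Z+\out{m})}{P=Q}
\end{mathpar}
\caption{Equations and rules without mismatch.}\label{fig:axioms}
\end{figure}

A \emph{guarded sum} is a process $\sum_i M_i\,\mu_i.P_i$, where each $M_i$ is a possibly
empty sequence of matches and each $\mu_i$ is an action. For guarded sums
$P=\sum_i M_i\,\mu_i.P_i$ and $Q=\sum_j N_j\,\eta_j.Q_j$, the \emph{expansion law} is
\[
P|Q=\sum_i M_i\,\mu_i.(P_i|Q)+\sum_j N_j\,\eta_j.(P|Q_j)
    +\sum_{i,j}M_iN_j[u_i=v_j]\,\tau.R_{ij}.
\]
The last sum ranges over the pairs of an output and an input, in either order, and $u_i$
and $v_j$ are the channels of $\mu_i$ and $\eta_j$. If $\eta_j=v_j(z)$, then $R_{ij}$ is
$P_i|Q_j\{w/z\}$ for $\mu_i=\out{u_i}w$, and $(\nu z)(P_i|Q_j)$ for $\mu_i=\out{u_i}(z)$.
The other order is symmetric. The two sides have the same transitions under every renaming,
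and are open bisimilar.

\begin{lem}[Soundness]\label{lem:soundness}
The system $\AL$ is sound for $\sim_l$, and $\AEa$ is sound for $\sim_e$.
\end{lem}
\begin{proof}
We check X and the three rules, under an arbitrary renaming $\theta$.

If $x\theta\neq y\theta$, both sides of X are late bisimilar to $(\alpha.P)\theta$.
Otherwise both are late bisimilar to $(\alpha.P+\alpha.(P+Z))\theta$. For \textsc{Case},
the first premiss applies when $x\theta=y\theta$, and the second applies otherwise.

For \textsc{ECase}, let $w$ be the received name, and let $\theta'$ agree with $\theta$
except that $z\theta'=w$. If $w=y\theta$ then $P\theta'\gb_e Q\theta'$, and otherwise
$P\theta'\gb_e R\theta'$.

For \textsc{EFresh}, only the inputs of $P\theta$ and $Q\theta$ need attention. Consider an
input of $P\theta$ and a received name $w$. Change $\theta$ so that it sends $m$ to a name
$m'$ that is fresh for $P\theta$, $Q\theta$ and $w$. This leaves $P\theta$ and $Q\theta$
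unchanged, and the premiss supplies an answer to the input. The answer cannot come from the
additional summand, whose derivative performs $\out{m'}$, because $m'$ is not free in the
derivative of $P\theta$. So it comes from $Q\theta$. The inputs of $Q\theta$ are treated
symmetrically.
\end{proof}

\subsection{Reasoning under Distinctions}
The assumption $x\neq y$ can be expressed without mismatch, by working modulo summands
guarded by $[x=y]$. Below, $\vdash$ is provability in $\AL$ or in $\AEa$, and S1--S4 and M2
are used silently.

\begin{defi}
For a distinction $D$, we write $P=_D Q$ if $\vdash P+\any{D}Z=Q+\any{D}Z$ for some process
$Z$, called a \emph{witness}. We write $P\leq_D Q$ for $P+Q=_D Q$.
\end{defi}

By M3, a witness can be enlarged by further summands, so finitely many judgements have a
common witness. We also have $\vdash[x=y]\nil=\nil$ by M4, and
$\vdash[x=y][x=y]P=[x=y]P$ by M5 and M1.

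\begin{lem}\label{lem:D}\leavevmode
\begin{enumerate}
\item[(i)] The relation $=_D$ is an equivalence that grows with $D$, and $=_\emptyset$ is
  provable equality. If $\{x,y\}\in D$ then $[x=y]P=_D\nil$.
\item[(ii)] The relation $=_D$ is preserved by choice, by match, and by every prefix that
  binds no name of $D$.
\item[(iii)] If $P=_D Q$ then $(\nu z)P=_{D'}(\nu z)Q$, where $D'$ consists of the pairs in
  $D$ that do not contain $z$.
\item[(iv)] If $P=_{D\cup\{\{x,y\}\}}Q$ and $[x=y]P=_D[x=y]Q$, then $P=_D Q$.
\item[(v)] If $P=_D Q$ then $\vdash P+\any{D}Q=Q+\any{D}P$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Transitivity uses a common witness. The last claim has witness $P$.

(ii) Choice is immediate. For match, apply $[x=y]$ to the defining equation, add
$\any{D}Z$, and use M3 and M4. For a prefix, X and M4 give
$\alpha.P=_D\alpha.(P+[x=y]Z)$ for each $\{x,y\}\in D$, with the sum of these two processes
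as witness. Repeating this gives $\alpha.P=_D\alpha.(P+\any{D}Z)$. The same holds for $Q$,
and the claim follows.

(iii) Apply $(\nu z)$ to the defining equation and use R1, R3, R6 and R7.

(iv) Let $Z$ be a common witness and put $K=\any{D}Z$. The first hypothesis gives
$\vdash(P+K)+[x=y]Z=(Q+K)+[x=y]Z$. Applying $[x=y]$ to the equation for the second gives
$\vdash[x=y](P+K)=[x=y](Q+K)$. Rule \textsc{Case} yields $\vdash P+K=Q+K$.

(v) Let $P'$ and $Q'$ be the two sides. Then $P'=_D P=_D Q=_D Q'$. For $\{x,y\}\in D$, both
$[x=y]P'$ and $[x=y]Q'$ are provably equal to $[x=y](P+Q)$, by M3 and M4. So (iv) removes
the pairs of $D$ one at a time.
\end{proof}

For a finite set $N$ of names, let $D_N$ be the set of all pairs of distinct names in $N$.
In the early semantics, the summand that answers an input may depend on the received name.
The next lemma derives this principle, for any number of cases, from the two additional
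rules.

\begin{lem}[Early inputs]\label{lem:early}
Let $N$ contain the free names of $u(z).R$ and of $V$, let $z\notin N$, and put $D=D_N$.
Suppose that $V$ has summands $u(z).Q_*$ and $u(z).Q_w$, for $w\in N$, such that in $\AEa$
\[
R=_{D_{N\cup\{z\}}}Q_*\qquad\text{and}\qquad R\{w/z\}=_D Q_w\{w/z\}\quad(w\in N).
\]
Then $u(z).R\leq_D V$ in $\AEa$.
\end{lem}
\begin{proof}
First, \textsc{ECase} remains valid with $=_D$ in place of $=$. To see this, take a common
witness $Z_0$ of the premisses and add $\any{D}Z_0$ to the three continuations. The rule
applies to the resulting processes, as in the proof of Lemma~\ref{lem:D}(iv), and the added
summands are removed by Lemma~\ref{lem:D}(i) and (ii).

Let $E=\{\{z,w\}\mid w\in N\}$, and let $Z$ witness the first hypothesis. Choose a fresh
name $m$ and put $W=Z+R+Q_*+\out{m}$, $I=u(z).W$ and $H=V+I$. Then
\begin{equation}\label{eq:meet}
R+\any{E}W=_D Q_*+\any{E}W .
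\end{equation}

We show $u(z).(Q_*+\any{F}W)\leq_D H$ for all $F\subseteq E$, by induction on $F$. The case
$F=\emptyset$ is clear. Let $F'=F\cup\{\{z,w\}\}$. Since $Q_*$ is a summand of $W$, M3 and
M4 give $\vdash[z=w](Q_*+\any{F'}W)=[z=w]W$. Also, $Q_*+\any{F'}W$ and $Q_*+\any{F}W$
become provably equal when $[z=w]W$ is added to both. So \textsc{ECase} gives
\[
u(z).(Q_*+\any{F'}W)\leq_D I+u(z).(Q_*+\any{F}W)\leq_D H .
\]

Next we show $u(z).(R+\any{F}W)\leq_D H$ for all $F\subseteq E$, by downward induction. The
case $F=E$ follows from~\eqref{eq:meet} and the previous paragraph. Let $\{z,w\}\in
E\setminus F$ and $F'=F\cup\{\{z,w\}\}$. Under the match $[z=w]$, M5 turns each match of
$\any{F}$ into a match on a pair in $D$. With M5 and the second hypothesis we obtain
\[
[z=w](R+\any{F}W)=_D[z=w]R=_D[z=w]Q_w .
\]
Again, $R+\any{F}W$ and $R+\any{F'}W$ become provably equal when $[z=w]W$ is added to both.
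So \textsc{ECase} gives
\[
u(z).(R+\any{F}W)\leq_D u(z).Q_w+u(z).(R+\any{F'}W)\leq_D H .
\]

Put $U=u(z).R+V$. For $F=\emptyset$ we have shown that $U+I=_D V+I$. By
Lemma~\ref{lem:D}(v), M3 and M4,
\[
\vdash (U+\any{D}V)+I=(V+\any{D}U)+I .
\]
Rule \textsc{EFresh} cancels $I$. Hence $U=_D V$, with witness $U+V$.
\end{proof}

\subsection{Completeness}
Call a process \emph{sequential} if it contains no parallel composition.

\begin{lem}\label{lem:hnf}
In $\AL$, every sequential process is provably equal to a sequential guarded sum with no
greater depth and no additional free names. With the expansion law, every process is
provably equal to a sequential one.
\end{lem}
Appendix~\ref{ap:positive} contains the proof.

\begin{thm}[Finite axiomatisations]\label{thm:complete}
For sequential processes, $P\sim_l Q$ iff $P=Q$ is provable in $\AL$, and $P\sim_e Q$ iff
$P=Q$ is provable in $\AEa$. When the expansion law is added, both statements hold for all
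processes.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:soundness} and~\ref{lem:hnf}, it remains to prove completeness for
sequential processes. Let $\gb$ be the bisimilarity that corresponds to the system under
consideration. Write $P\sim^D Q$ if $P\theta\gb Q\theta$ for every $\theta$ that identifies
no pair in $D$. We prove that
\[
P\sim^D Q\quad\text{implies}\quad P=_D Q ,
\]
which for $D=\emptyset$ is the theorem. Let $N$ consist of the free names of $P$ and $Q$
and the names in $D$. We use lexicographic induction on the larger of the depths of $P$ and
$Q$, the size of $N$, and the size of $D_N\setminus D$.

Suppose first that there is a pair $\{x,y\}\in D_N\setminus D$, and put $\sigma=\{x/y\}$.
Then $P\sim^{D\cup\{\{x,y\}\}}Q$ and $P\sigma\sim^{D\sigma}Q\sigma$. By induction,
$P=_{D\cup\{\{x,y\}\}}Q$ and $P\sigma=_{D\sigma}Q\sigma$, the latter with some witness $Z$.
By M5, the processes $[x=y](P+\any{D}Z)$ and $[x=y](P\sigma+\any{D\sigma}Z)$ are both
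provably equal to $[x=y](P\sigma+\any{D\sigma}Z\sigma)$, and the same holds for $Q$. Hence
\[
\vdash[x=y](P+\any{D}Z)=[x=y](Q+\any{D}Z).
\]
Adding $\any{D}Z$ and using M3 and M4 gives $[x=y]P=_D[x=y]Q$. Now
Lemma~\ref{lem:D}(iv) applies.

Suppose now that $D=D_N$. Rewrite $P$ and $Q$ as guarded sums by Lemma~\ref{lem:hnf}. Each
leading match is either trivial or on a pair in $D$. By M1 and Lemma~\ref{lem:D}(i) and
(ii), we get $P=_D U$ and $Q=_D V$, where $U$ and $V$ are guarded sums with no leading
matches. A process $\any{D}Z$ has no transitions, so soundness gives $U\gb P\gb Q\gb V$. By
symmetry it suffices to show $\mu.R\leq_D V$ for each summand $\mu.R$ of $U$.

A renaming that is injective on a finite set $N'$ agrees on it with a permutation. So
bisimilar processes with free names in $N'$ are related by $\sim^{D_{N'}}$. The induction
hypothesis applies to the continuations in $U$ and $V$ and to their renamings, since these
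have smaller depth. There are four cases, in which $z\notin N$.
\begin{description}
\item[$\mu$ is $\tau$ or a free output.] Then $V$ has a summand $\mu.R'$ with $R\gb R'$. By
  induction $R=_D R'$, and so $\mu.R=_D\mu.R'$.
\item[$\mu=\out{u}(z)$.] Then $V$ has a summand $\mu.R'$ with $R\gb R'$. By induction
  $R=_{D_{N\cup\{z\}}}R'$. Lemma~\ref{lem:D}(ii) and (iii) give $\mu.R=_D\mu.R'$.
\item[$\mu=u(z)$, late case.] Then $V$ has a summand $\mu.R'$ with
  $R\{w/z\}\gb R'\{w/z\}$ for all $w$. A renaming that is injective on $N$ is either
  injective on $N\cup\{z\}$ or identifies $z$ with some $w\in N$. Hence $R\sim^D R'$. By
  induction $R=_D R'$, and so $\mu.R=_D\mu.R'$.
\item[$\mu=u(z)$, early case.] Then $V$ has summands $\mu.Q_*$ and $\mu.Q_w$, for $w\in N$,
  with $R\gb Q_*$ and $R\{w/z\}\gb Q_w\{w/z\}$. Induction supplies the hypotheses of
  Lemma~\ref{lem:early}, which gives $\mu.R\leq_D V$.\qedhere
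\end{description}
\end{proof}

\begin{rem}
The sequential processes thus have finite axiomatisations by conditional rules. By
Theorem~\ref{thm:depth} and Remark~\ref{rem:fragments}, the rules cannot be replaced by any
set of sound equations of bounded depth.\blockqed
\end{rem}

\section{Related and Future Work}\label{sec:related}

The closest earlier work is that of Parrow and Sangiorgi~\cite{PS95}. Their laws have
bounded depth, so Theorem~\ref{thm:depth} shows that their systems have no counterpart in
the mismatch-free calculus. Our rule \textsc{Case} takes over the role of their case
analysis, and \textsc{ECase} is modelled on their law for early input.

Other proof systems record information about names in the judgements. Milner, Parrow and
Walker~\cite{MPW92} use distinctions, and our relations $=_D$ and the case split in
Theorem~\ref{thm:complete} follow their approach. What is new is that $=_D$ can be defined
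from plain equations. Boreale and De Nicola~\cite{BD96}, Liu~\cite{Liu94} and
Lin~\cite{Lin03} use conditions that can express inequalities. Lin's systems, and the study
of $\tau$-laws by Fu and Yang~\cite{FY03}, treat weak equivalences. Hirschkoff and
Pous~\cite{HP08} study the different situation without choice and match, where bisimilarity
on finite processes is already a congruence.

Example~\ref{ex:small} is a variant of the familiar example that separates open from late
bisimilarity~\cite{San96}. Probes can be seen as a way of performing, inside the calculus,
one of the delayed identifications that open bisimilarity allows. Proving that a property
is preserved along derivations is the technique of Moller~\cite{Mol90}; see~\cite{AFIL05}
for a survey. Our obstacle is independent of his, since it needs no parallel composition
and survives the expansion law. The contrast between equations and conditional rules has a
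precedent in the theory of regular expressions~\cite{Con71,Koz94}.

Nominal equations are due to Clouston and Pitts~\cite{CP07} and to Gabbay and
Mathijssen~\cite{GM09}. From Aceto et al.~\cite{AFGIO19} we took delayed renamings. Their
idea of altering the instantiation of a rule and then moving fresh names has an analogue in
Lemma~\ref{lem:transfer}. Their paper concerns operational rules and does not consider
axiomatisations.

Several questions remain. We do not know whether Theorem~\ref{thm:depth} holds for the weak
congruences. Its proof relies on the absence of internal communication, which could
postpone a test written in a shallow equation. We have not extended
Theorem~\ref{thm:complete} to those congruences either. It would also be interesting to
know whether some auxiliary operator that preserves monotonicity can replace mismatch in a
finite equational axiomatisation.

\appendix

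\section{Probes}\label{ap:probes}

Call a process \emph{marked} if $m$ occurs in it only in prefixes $\out{m}m$. Every probe
$\pr{P}$ with $m\#P$ is marked. A marked process has no input on $m$, so markers never
synchronise and $m$ is never communicated. Its derivatives are therefore marked as well.

\begin{proof}[Proof of Lemma~\ref{lem:before}]
Both parts are proved by induction on $P$. For a flexible guard, the first summand of
$\pr{(gP)}$ is $g\pr{P}$, and the other summands can only perform a marker. So the
transitions other than markers are exactly those of $g\pr{P}$, as they are for a rigid
guard. For a prefix the claim is then immediate, and for a match it follows by induction.

The probe is homomorphic on the remaining operators, so the same transition rule applies to
$P$ and to $\pr{P}$. In part (ii), no premiss of that rule is a marker, because markers do
not synchronise. For a communication, \eqref{eq:commute} gives
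$\pr{P_1}\,|\,\pr{P_2}\{v/z\}=\pr{(P_1|P_2\{v/z\})}$, since $z$ differs from $x$, $y$ and
$m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
For a marked process $R$, let $R^\tau$ be the result of replacing each prefix $\out{m}m$
with $\tau$. By induction on derivations, $R\tr{\mu}R'$ implies
$R^\tau\tr{\mu'}(R')^\tau$, where $\mu'=\tau$ if $\mu$ is a marker and $\mu'=\mu$
otherwise. So the hypothesis gives $(\pr{P})^\tau\Downarrow b$, and monotonicity gives
$(\pr{P})^\tau\sigma\Downarrow b$. It remains to show that
$(\pr{P})^\tau\sigma\lesssim P\sigma$.

We use induction on $P$. By Proposition~\ref{prop:facts}(iv), the only case to consider is
$P=gZ$ with $g$ flexible. Put $Z'=(\pr{Z})^\tau\sigma$ and $h=g\sigma$, and let
$v_1,\dots,v_r$ be the arguments of $h$. Since $y\sigma=x$,
\[
(\pr{P})^\tau\sigma=hZ'+\sum_J M'_J\,\tau.\,h^JZ',
\]
where $M'_J$ consists of the matches $[v_j=x]$ with $j\in J$. If a renaming $\theta$ makes
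all of $M'_J$ true, then $h^J\theta=h\theta$. So under any renaming, each transition of the
displayed process is a transition of $hZ'$ or a $\tau$-step to $hZ'$. Hence
$(\pr{P})^\tau\sigma\lesssim hZ'\lesssim h(Z\sigma)=P\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Call a coloured process \emph{clean} if $m$ is fresh for it and $y$ is not an argument of
any of its rigid guards. The lemma follows by applying the next claim along the path that
witnesses $P\sigma\Downarrow b$.
\begin{quote}
If $P$ is clean and $P\sigma\tr{\mu}Q$, then there is a clean $P'$ with $P'\sigma=Q$ such
that $\pr{P}$ performs zero or more markers, followed by $\mu$, and becomes $\pr{P'}$.
\end{quote}
We prove the claim by induction on $P$. Note that neither $y$ nor $m$ occurs in an action
of $P\sigma$.

\emph{$P=gZ$.} If $y$ is not an argument of $g$, then $g\sigma=g$, and $\pr{P}$ has all the
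transitions of $(g\sigma)\pr{Z}$. Otherwise $g$ is flexible. Let $J$ be the set of
positions that hold $y$. Then $M_J$ is true and $g^J=g\sigma$, so
$\pr{P}\tr{\out{m}}(g\sigma)\pr{Z}$. In either case it suffices to find the required
sequence from $(g\sigma)\pr{Z}$. If $g$ is a prefix, we fire it and take $P'=Z$. If $g$ is
a match, then $g\sigma$ is true and the induction hypothesis for $Z$ applies.

\emph{Choice.} The sequence obtained for the summand that moves is non-empty, so it is also
a sequence of the sum.

\emph{Restriction.} Take the sequence obtained for the body. Its markers pass the
restriction. Its last transition is treated by the same rule as in the derivation of
$P\sigma\tr{\mu}Q$.

\emph{Parallel composition.} If one component moves alone, its sequence lifts to the
composition. Otherwise the induction hypothesis gives a sequence for each component, with
clean results $P'_1$ and $P'_2$. We perform the markers of both sequences and then
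synchronise their last transitions. For a bound output we take $P'=(\nu z)(P'_1|P'_2)$. For
a free output of $v$ by the first component we take $P'=P'_1|P'_2\{v/z\}$. This process is
clean because $v\notin\{y,m\}$. It satisfies $P'\sigma=Q$ because $v\sigma=v$, and its
probe is the process reached, by~\eqref{eq:commute}. The remaining case is symmetric.
\end{proof}

\section{Finite Axiomatisations with Conditional Rules}\label{ap:positive}

\begin{proof}[Proof of Lemma~\ref{lem:hnf}]
The first claim is proved by structural induction. The cases of $\nil$, prefix and choice
are immediate, and a match is distributed over a guarded sum by M3. For a restriction, R1
and R3 reduce the claim to a process $(\nu z)M\,\mu.P$. We treat the matches of $M$ from
left to right. A match $[z=z]$ is removed by M1, and a match without $z$ is moved out by
R6. Any other match turns the summand into $\nil$, by M2, R7 and M4. This leaves
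$(\nu z)\mu.P$.
\begin{itemize}
\item If $z$ does not occur in $\mu$, the process equals $\mu.(\nu z)P$ by R4, and by R2
  when $\mu$ is a bound output.
\item If $z$ is the channel of $\mu$, the process equals $\nil$ by R5, and by R2 and R1
  when $\mu$ is a bound output.
\item Otherwise $\mu=\out{u}z$ with $u\neq z$, and the process is $\out{u}(z).P$.
\end{itemize}
None of these transformations increases the depth or adds a free name.

For the second claim it suffices to treat $P|Q$ with $P$ and $Q$ sequential. We use
induction on the sum of their depths. Rewrite both as guarded sums and apply the expansion
law. Each parallel composition on its right-hand side has sequential components with a
smaller sum of depths, so the induction hypothesis removes it.
\end{proof}

\end{document}
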